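# Quantitative compactness of Bessel–Riesz commutators on the half-line: the critical index 1/2 and a Weyl law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Li, Mao, Wu and Yang proved that the commutator $[b,R_\lambda]$ of the Bessel Riesz transform is compact on $L^r(\mathbb R_+,x^{2\lambda}dx)$ exactly when $b\in\mathrm{CMO}$. We prove two-sided estimates for its approximation numbers, for every $1<r<\infty$ and every weight for which $R_\lambda$ is bounded. The Besov characterization of Schatten class membership, previously known for $p>1$, extends to $p>1/2$. For $p\le 1/2$ only constant symbols remain, in contrast with the Hilbert transform. We also characterize the weak endpoint class and prove a Weyl law there.

## 1. Introduction

Let $\lambda>-1/2$, $dm_\lambda=x^{2\lambda}dx$ on $\mathbb R_+$, and $\Delta_\lambda=-\frac{d^2}{dx^2}-\frac{2\lambda}{x}\frac d{dx}$. The Riesz transform $R_\lambda=\frac d{dx}\Delta_\lambda^{-1/2}$ is the unitary operator on $L^2(dm_\lambda)$ given by
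$$x^\lambda R_\lambda x^{-\lambda}=-\mathcal H_{\lambda+1/2}\mathcal H_{\lambda-1/2},\qquad \mathcal H_\nu f(y)=\int_0^\infty\sqrt{xy}\,\mathcal J_\nu(xy)f(x)\,dx,\tag{1.1}$$
where $\mathcal J_\nu$ is the Bessel function.

For $1<r<\infty$, a weight $w$ belongs to the Andersen–Kerman class $A_{r,\lambda}$ if
$$\tilde w(y):=x^{r-2\lambda-1}w(x),\qquad y=x^{2\lambda+2},$$
is a Muckenhoupt $A_r$ weight on $(\mathbb R_+,dy)$. For $\lambda\ne0$, these are exactly the weights for which $R_\lambda$ is bounded on $L^r(w\,dx)$ [AK]. This form of the condition comes from [W, LLWW]. The weight $w=x^{2\lambda}$ always qualifies.

Let $\|b\|_*$ be the BMO seminorm on $(\mathbb R_+,dx)$. Symbols may be complex-valued. Replacing $dx$ by $x^c\,dx$ with $c>-1$ gives an equivalent seminorm [MW]. Let CMO be the closure of $C_c^\infty(\mathbb R_+)$ in this seminorm.

### Previous results

*Compactness.* For $\lambda>0$ and $b\in\mathrm{BMO}$, the commutator is compact on $L^r(dm_\lambda)$ if and only if $b\in\mathrm{CMO}$ [DLMWY]. Li, Liang, Wen and Wu [LLWW] proved a two-weight version for real symbols, Andersen–Kerman weights and all $\lambda>-1/2$, $\lambda\neq0$. Neither result gives a rate of approximation by finite-rank operators.

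*Schatten classes.* Fan, Lacey, Li and Xiong [FLLX] characterized membership in $S^{p,q}(L^2(dm_\lambda))$ for $p>1$ and $q\ge1$. Hytönen [H1, H2] added $A_2$ weights and identified the condition for $S^p$, $p>1$, with a classical Besov space. Frank's recent weak Schatten estimates for general commutators $[a(X),b(-i\nabla)]$ [F] also require $p>1$.

*The critical index.* On half-spaces of dimension at least two, the cut-off of Janson–Wolff type, the endpoint class and the Weyl law are known [FLLX, H1, FLSZ, H2]. These theorems exclude the half-line. For the Hilbert transform $H$ there is no cut-off: by Peller and Semmes [P, S], for $\varphi\in\mathrm{BMO}(\mathbb R)$ and every $0<p<\infty$,
$$[\varphi,H]\in S^p\iff\varphi\in\dot B^{1/p}_{p,p}(\mathbb R).\tag{1.2}$$

### New results

The approximation numbers of an operator $T$ on a Banach space $X$ are
$$a_n(T;X)=\inf\{\|T-F\|:\operatorname{rank}F<n\}.$$
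On a Hilbert space they are the singular values.

We attach two nonincreasing sequences to $b$. For $\sigma>0$, let $\mathcal R_n^{(\sigma)}$ consist of the functions $Q(x^\sigma)$, where $Q$ is rational of degree less than $n$ and has no pole in $[0,\infty]$. Put
$$\rho_n^{(\sigma)}(b)=\inf_{g\in\mathcal R_n^{(\sigma)}}\|b-g\|_*,\qquad \mathcal R_n=\mathcal R_n^{(2)},\qquad\rho_n=\rho_n^{(2)}.$$
For a bounded interval $I\subset\mathbb R$, put
$$\delta_I(b)=\Big|\int_I b(e^t)\sin\frac{2\pi(t-\inf I)}{|I|}\,dt\Big|,\qquad \tau_n(b)=\sup\min_{1\le j\le n}\delta_{I_j}(b).$$
The supremum is over disjoint open intervals $I_1,\dots,I_n$ of length at most $1$. Note that $\tau_1(b)\lesssim\|b\|_*=\rho_1^{(\sigma)}(b)$.

In the following theorems, $\lambda>-1/2$, $\lambda\ne0$, $1<r<\infty$, $w\in A_{r,\lambda}$, $b\in\mathrm{BMO}$, and
$$a_n=a_n\big([b,R_\lambda];L^r(w\,dx)\big).$$
Implicit constants never depend on $b$ or $n$.

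**Theorem 1.** For every $N>0$ and all $n\ge1$,
$$\max_{k\le n}k^Na_k\asymp\max_{k\le n}k^N\big(\rho_k(b)+\tau_k(b)\big).$$

For absolutely continuous $b$, set
$$\mathcal L(b)=\int_0^\infty|b'(x)/x|^{1/2}\,dx.$$

**Theorem 2.**

(a) The essential norm satisfies $\lim_n a_n\asymp\operatorname{dist}_{\rm BMO}(b,\mathrm{CMO})$.

(b) If $1/2<p<\infty$ and $0<q\le\infty$, then $\|(a_n)\|_{\ell^{p,q}}\asymp\|(\rho_n)\|_{\ell^{p,q}}$. In particular, $(a_n)\in\ell^p$ if and only if $b(|x|)\in\dot B^{1/p}_{p,p}(\mathbb R)$.

(c) We have $a_n=O(n^{-2})$ if and only if $\rho_n=O(n^{-2})$, which forces absolute continuity of $b$, and $\mathcal L(b)<\infty$. In that case
$$\sup_n n^2a_n\asymp\sup_n n^2\rho_n+\mathcal L(b)^2,$$
and the same holds with $\limsup$ on both sides.

(d) If $a_n=o(n^{-2})$, then $b$ is constant. This applies in particular if $(a_n)\in\ell^p$ for some $p\le1/2$.

**Theorem 3.** Suppose $\rho_n=o(n^{-2})$ and $\mathcal L(b)<\infty$. Both hold if $b(|x|)\in\dot B^2_{1/2,1/2}(\mathbb R)$. Then
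$$\lim_{n\to\infty}n^2a_n\big([b,R_\lambda];L^2(dm_\lambda)\big)=\frac{|\lambda|}{\pi^2}\,\mathcal L(b)^2.$$

The main theorem of [DLMWY] follows from Theorem 2(a) with $w=x^{2\lambda}$. To my knowledge, Theorem 1, the rates for $r\ne2$, the range $p\le1$, the cut-off, the endpoint characterization and the Weyl law are new. The last four are new already on $L^2(dm_\lambda)$. We do not treat two different weights.

For example, if $b=(1+x^2)^{-1}$, then $[b,R_0]$ has rank one. For $\lambda\ne0$, the singular values of $[b,R_\lambda]$ are asymptotic to $|\lambda|/(2n^2)$.

### Method

In logarithmic coordinates, $R_\lambda$ is a Fourier multiplier with symbol $i\operatorname{sgn}\xi-\lambda/|\xi|+\cdots$. We show that its commutator is equivalent to a pair of commutators, one with the Hilbert transform and one with Hardy's averaging operator. The lower bound holds because, for $\lambda\ne0$, both operators are smooth functions of finitely many unitary conjugates of $R_\lambda$.

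We also borrow several classical ideas. Lemma 6 adapts Calogero's treatment of monotone potentials [C]. Lemma 10 is in the spirit of Weyl's eigenvalue inequalities and their Banach space versions [K]. Lemma 11 uses the model space approach to Bernstein inequalities [BZ]. Lemma 12 is the classical string asymptotics, proved by the method of Birman and Solomyak [BS].

## 2. Reduction to the line

Fix $N$ and $n$. For a nonincreasing sequence $x$ and an operator $T$, write
$$\langle x\rangle=\max_{k\le n}k^Nx_k,\qquad\langle T\rangle_X=\max_{k\le n}k^Na_k(T;X).$$
Since $a_{k+l-1}(T_1+T_2)\le a_k(T_1)+a_l(T_2)$, this is a quasi-norm with constant $2^N$. Put $\vartheta=1/(N+1)$. The ideal property and the Aoki–Rolewicz theorem give
$$\langle ATB\rangle\le\|A\|\langle T\rangle\|B\|,\qquad\Big\langle\sum_jT_j\Big\rangle^\vartheta\le4\sum_j\langle T_j\rangle^\vartheta.\tag{2.1}$$

### The multiplier

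In this section $\lambda=0$ is allowed. Put
$$\alpha=\lambda+\tfrac12,\qquad \kappa=2\alpha+1,\qquad \beta(t)=b(e^t),\qquad D=-i\partial_t.$$
The map $Uf(t)=e^{\alpha t}f(e^t)$ is unitary from $L^2(dm_\lambda)$ onto $L^2=L^2(\mathbb R)$. In the Mellin representation, $\mathcal H_\nu$ sends $x^{-1/2+i\xi}$ to
$$2^{i\xi}\,\frac{\Gamma((\nu+1+i\xi)/2)}{\Gamma((\nu+1-i\xi)/2)}\,x^{-1/2-i\xi}.$$
Hence (1.1) gives $UR_\lambda U^{-1}=m(D)$, where
$$m(\xi)=-\frac{\Gamma(\frac{\alpha+i\xi}2)\,\Gamma(\frac{\alpha+1-i\xi}2)}{\Gamma(\frac{\alpha-i\xi}2)\,\Gamma(\frac{\alpha+1+i\xi}2)}.$$
The commutator becomes $C_b:=[\beta,m(D)]$.

The function $m$ is unimodular on $\mathbb R$ and holomorphic for $-\alpha-1<\operatorname{Im}\xi<\alpha$. Stirling's expansion $\Gamma(z+\frac12)/\Gamma(z)\sim z^{1/2}(1-\frac1{8z}+\cdots)$ gives
$$m(\xi)\sim\pm i\Big(1+\frac{i\lambda}\xi+\frac{c_2}{\xi^2}+\cdots\Big),\qquad\operatorname{Re}\xi\to\pm\infty.\tag{2.2}$$
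The series is the same for both signs. The expansion is uniform in horizontal strips, so it can be differentiated termwise.

Regard $\overline{\mathbb R}=[-\infty,\infty]$ as a smooth compact interval, with coordinate $1/\xi$ near its ends. Then $m\in C^\infty(\overline{\mathbb R})$.

By the John–Nirenberg inequality, $\int_j^{j+1}|\beta|^2=O(1+j^2)$. So multiplication by $\beta$ maps the Schwartz space $\mathcal S$ continuously into $L^2$. For $\phi\in C^\infty(\overline{\mathbb R})$, the operator $\phi(D)$ preserves both $\mathcal S$ and $L^2$. Thus $[\beta,\phi(D)]$ is defined on $\mathcal S$ and obeys the Leibniz rule. Its matrix elements on $\mathcal S\times\mathcal S$ are continuous under uniform convergence of $\phi$. This justifies the commutator identities below.

We will use
$$h_\lambda(\xi)=\cot\frac{\pi(\alpha+1-i\xi)}\kappa,\qquad J=(\alpha+iD)^{-1},\qquad G_\zeta=(\zeta-D)^{-1},\qquad S_b=[\beta,J].$$
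Here $Jf(t)=\int_{-\infty}^te^{-\alpha(t-u)}f(u)\,du$, and $S_b=J\beta'J$ in the sense of distributions. The function $h_\lambda$ tends to $\pm i$ exponentially fast as $\operatorname{Re}\xi\to\pm\infty$. When $\lambda=0$, the reflection formula gives $m=h_0$.

### Admissible spaces

Call $X=U(L^r(w\,dx))$, with $w\in A_{r,\lambda}$, *admissible*. In particular, $L^2$ is admissible. An operator on $L^2$ is called bounded on $X$ if it is bounded in the $X$-norm on $L^2\cap X$.

Put $VF(t)=e^{(\alpha+1)t}F(e^{\kappa t})$. Then $X=V(L^r(\tilde w\,dy))$, with proportional norms. The dual $X'$, under the pairing $\int f_1f_2\,dt$, consists of the functions $e^{\alpha t}F(e^{\kappa t})$ with $F\in L^{r'}(\tilde w^{1-r'}dy)$. Let $M_0$ be the maximal operator over intervals of length at most $1$.

**Lemma 4.** Let $X$ be admissible.

(i) $J$ and $h_\lambda(D)$ are bounded on $X$, and $M_0$ is bounded on $X$ and $X'$.

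(ii) $\|S_b\|_{X\to X}\lesssim\|b\|_*$ and $a_k([\beta,h_\lambda(D)];X)\lesssim\rho_k^{(\kappa)}(b)$.

(iii) For small $\eta>0$, the operators $G_\zeta$ with $\operatorname{Im}\zeta\in\{\alpha-\eta,\,-\alpha-1+\eta\}$ are uniformly bounded on $X$.

*Proof.* Let $PF(y)=y^{-1}\int_0^yF$. Let $H_+$ be the compression of $H$ to $\mathbb R_+$, which multiplies $y^{-z}$ by $-\cot\pi z$ for $0<\operatorname{Re}z<1$. Put $\tilde Jf(t)=\int_t^\infty e^{(\alpha+1)(t-u)}f(u)\,du$. A change of variables gives
$$V^{-1}JV=\kappa^{-1}P,\qquad V^{-1}\tilde JV=\kappa^{-1}P^*,\qquad V^{-1}h_\lambda(D)V=-H_+.$$
The operator $P$ is dominated by the Hardy–Littlewood operator $M$. Also $M_0(e^{ct}F(e^{\kappa t}))\lesssim e^{ct}(MF)(e^{\kappa t})$. The $A_r$ bounds for $M$ and $H$ give (i), and by duality the boundedness of $\tilde J$.

We use the following result [CRW, ABKP]. If a linear operator is bounded on $L^r(u)$ for all $u\in A_r$, with bounds controlled by the $A_r$ constant, then its commutators with BMO functions are bounded there, with norm $O(\|\cdot\|_{\rm BMO})$. Apply this to $P$ and $H_+$, extending weights and symbols evenly. The function $b(y^{1/\kappa})$ has BMO seminorm comparable to $\|b\|_*$, so both commutators in (ii) have norm $\lesssim\|b\|_*$. If $Q$ has degree less than $k$, the kernel $(Q(y)-Q(y'))/(y-y')$ has rank less than $k$. This proves (ii).

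If $\operatorname{Im}\zeta=\alpha$, then $|G_\zeta f|\le J|f|$. If $\operatorname{Im}\zeta=-\alpha-1$, then $|G_\zeta f|\le\tilde J|f|$. So the resolvents are uniformly bounded on these two lines. The series
$$G_\zeta=\sum_{k\ge0}(\zeta_0-\zeta)^kG_{\zeta_0}^{k+1}\tag{2.3}$$
moves both lines slightly inward, which proves (iii). ∎

## 3. The commutator with Hardy's operator

Give $W^{1,2}(\mathbb R)$ the norm $(\|u'\|_2^2+\alpha^2\|u\|_2^2)^{1/2}$. Then $J$ and $J^*$ are unitary from $L^2$ onto $W^{1,2}$. If $u=Jf_1$ and $v=J^*f_2$ have compact support, then
$$(S_bf_1,f_2)=-\int\beta\,(u\bar v)'\,dt.\tag{3.1}$$

**Lemma 5.** $\tau_k(b)\lesssim a_k(S_b;L^2)$.

*Proof.* Take $k$ disjoint intervals of length at most $1$, and put $u_I=1_I\sin(\pi(t-\inf I)/|I|)$. These functions are orthogonal in $W^{1,2}$, and $\|u_I\|^2\lesssim|I|^{-1}$. The form (3.1) is diagonal on their span, with entries of modulus $\pi|I|^{-1}\delta_I(b)$. So a $k$-dimensional compression of the form has all its singular values $\gtrsim\min_I\delta_I(b)$. ∎

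For $g\in\mathcal R_k^{(\sigma)}$, write $\gamma_g(t)=\frac d{dt}g(e^t)$. Let $\Psi(s)=\min(s,\sqrt s)$. This function is increasing and concave, hence subadditive.

**Lemma 6.** Let $X$ be admissible, $g\in\mathcal R_k^{(\sigma)}$ and $\varepsilon>0$. Suppose that
$$\varepsilon>9\tau_k(g)\qquad\text{or}\qquad\int\Psi(|\gamma_g|/\varepsilon)\,dt\le2k.$$
Then $a_{50k}(S_b;X)\lesssim\|b-g\|_*+\varepsilon$.

*Proof.* By Lemma 4(ii), it suffices to show that $a_{50k}(S_g;X)\lesssim\varepsilon$.

Write $\gamma=\gamma_g$. It is a rational function of $y=e^{\sigma t}$ of degree at most $2k$, and it tends to $0$ as $t\to\pm\infty$. For real $y$, the functions $\operatorname{Re}\gamma$, $\operatorname{Im}\gamma$, $|\gamma|^2-\varepsilon^2$ and $\partial_y|\gamma|^2$ are rational, of degrees at most $4k$, $4k$, $4k$ and $8k$. Hence $E=\{|\gamma|>\varepsilon\}$ is, up to finitely many points, a union of at most $20k+1$ disjoint bounded intervals with two properties: on each, $|\gamma|$ is monotone and $\gamma$ stays in one closed quadrant.

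*Subdivision.* In each such interval, start from the endpoint $t_0$ where $|\gamma|$ is largest. Cut at the first point $t_1$ where $(t_1-t_0)^2|\gamma(t_1)|=\varepsilon$, and restart from $t_1$. The process ends because $\gamma$ is bounded, and it leaves at most one incomplete piece. Every piece $I$, with starting point $t_I$, satisfies
$$\varepsilon<|\gamma(t)|\le\varepsilon|t-t_I|^{-2}\qquad(t\in I).\tag{3.2}$$
In particular $|I|\le1$.

On a complete piece, monotonicity gives $|\gamma|\ge\varepsilon|I|^{-2}$. Hence $\int_I\Psi(|\gamma|/\varepsilon)\ge1$. Integration by parts and the quadrant condition also give
$$\delta_I(g)=\frac{|I|}\pi\Big|\int_I\gamma\sin^2\frac{\pi(t-\inf I)}{|I|}\,dt\Big|\ge\frac\varepsilon{2\sqrt2\,\pi}>\frac\varepsilon9.$$
Under either hypothesis there are therefore at most $2k$ complete pieces, and at most $23k$ pieces in all.

*Approximation.* For $f_1\in X$ and $f_2\in X'$, put $u=Jf_1$ and $v=J^*f_2$. Then $\int(S_gf_1)f_2=\int\gamma uv$. Since $u'=f_1-\alpha u$ and $v'=\alpha v-f_2$,
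$$\|u\|_X+\|u'\|_X\lesssim\|f_1\|_X,\qquad\|v\|_{X'}+\|v'\|_{X'}\lesssim\|f_2\|_{X'}.$$
In particular, point values of $u$ and $v$ are bounded functionals of $f_1$ and $f_2$. On each piece, write
$$uv=(u-u(t_I))(v-v(t_I))+u(t_I)v+(u-u(t_I))v(t_I).$$
The last two terms contribute an operator of rank at most $2$ per piece, so at most $46k$ in total. We have $|u(t)-u(t_I)|\le|t-t_I|M_0u'(t)$, and likewise for $v$. By (3.2), what remains of the form is bounded by
$$\varepsilon\int_EM_0u'\,M_0v'+\varepsilon\int_{\mathbb R\setminus E}|uv|\lesssim\varepsilon\|f_1\|_X\|f_2\|_{X'}.\qquad∎$$

Since $\tau_k(g)\le\tau_k(b)+\tau_1(b-g)$, Lemma 6 gives, for every $\sigma>0$,
$$a_{50k}(S_b;X)\lesssim\rho_k^{(\sigma)}+\tau_k,\qquad\text{and hence}\qquad\langle S_b\rangle_X\lesssim\langle\rho^{(\sigma)}+\tau\rangle.\tag{3.3}$$
In the second estimate, indices below $50$ are covered by $\|S_b\|\lesssim\|b\|_*$.

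## 4. The upper bound

**Proposition 7.** For admissible $X$,
$$\langle C_b\rangle_X\lesssim\langle\rho^{(\kappa)}+\tau\rangle.$$
Moreover, $\langle C_b\rangle_{L^2}\lesssim\langle\rho+\tau\rangle$.

*Proof.* For the first estimate, take $h=h_\lambda$ and $\sigma=\kappa$, and let $\Omega$ be the closed strip bounded by the lines in Lemma 4(iii). For the second, take $X=L^2$, $h=h_0$, $\sigma=2$ and $\Omega=\{|\operatorname{Im}\zeta|\le\frac12\min(\alpha,\frac12)\}$.

In both cases, $m$, $h$ and $(\alpha+i\zeta)^{-1}$ are holomorphic near $\Omega$. There is also a constant $c$ such that $\|G_\zeta\|\le c$ on both $X$ and $L^2$ for $\zeta\in\partial\Omega$. Lemma 4(ii), applied with $\lambda=0$ in the second case, gives $\langle[\beta,h(D)]\rangle_X\lesssim\langle\rho^{(\sigma)}\rangle$.

Fix $L>N+3$. By (2.2), there is a polynomial $B(z)=1-\lambda z+\cdots$ such that
$$\psi(\zeta):=m(\zeta)-B\big((\alpha+i\zeta)^{-1}\big)h(\zeta)=O\big((1+|\zeta|)^{-L}\big)\quad\text{on }\Omega.$$
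Then
$$C_b=B(J)[\beta,h(D)]+[\beta,B(J)]h(D)+[\beta,\psi(D)].\tag{4.1}$$
The operator $[\beta,B(J)]$ is a finite linear combination of the operators $J^kS_bJ^l$. By (2.1) and (3.3), it remains to prove that $\langle[\beta,\psi(D)]\rangle_X\lesssim\langle S_b\rangle_X$.

Put
$$Y_\zeta=(\alpha+iD)G_\zeta=(\alpha+i\zeta)G_\zeta-i.$$
Then $G_\zeta=Y_\zeta J$, and $\|Y_\zeta\|\lesssim1+|\zeta|$ on $\partial\Omega$. Also
$$[\beta,G_\zeta]=iG_\zeta\beta'G_\zeta=iY_\zeta S_bY_\zeta.$$
Cauchy's formula therefore gives
$$[\beta,\psi(D)]=\frac1{2\pi}\int_{\partial\Omega}\psi(\zeta)Y_\zeta S_bY_\zeta\,d\zeta.$$

To use (2.1), we turn this integral into a series. Cut $\partial\Omega$ into segments $\ell_\nu$ of length $1/(2c)$, and choose $\zeta_\nu\in\ell_\nu$. Write $G_\nu$ and $Y_\nu$ for the operators at $\zeta_\nu$. By (2.3), $Y_\zeta=\sum_k(\zeta_\nu-\zeta)^kG_\nu^kY_\nu$ on $\ell_\nu$. Thus
$$[\beta,\psi(D)]=\sum_\nu\sum_{k,l\ge0}c_{\nu kl}\,G_\nu^kY_\nu S_bY_\nu G_\nu^l,\qquad c_{\nu kl}=\frac1{2\pi}\int_{\ell_\nu}\psi(\zeta)(\zeta_\nu-\zeta)^{k+l}d\zeta.\tag{4.2}$$
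The term with indices $\nu,k,l$ has quasi-norm $\lesssim(1+|\zeta_\nu|)^{2-L}2^{-k-l}\langle S_b\rangle_X$. Since $(L-2)\vartheta>1$, the $\vartheta$-th powers are summable, and (2.1) finishes the proof. ∎

## 5. The lower bound

From now on $\lambda\ne0$.

**Proposition 8.** For every $\phi\in C^\infty(\overline{\mathbb R})$,
$$\langle[\beta,\phi(D)]\rangle_{L^2}\lesssim_\phi\langle C_b\rangle_{L^2}.$$

*Proof.* Translations are diffeomorphisms of $\overline{\mathbb R}$, so every translate of $m$ is a smooth map $\overline{\mathbb R}\to\mathbb T$.

At every point, some translate has nonzero derivative. At finite points this holds because $m$ is nonconstant. At $\pm\infty$ it follows from (2.2), because $\lambda\ne0$.

The translates also separate points. Indeed, $m(\pm\infty)=\pm i$, so $m$ separates the two ends and is neither constant nor periodic.

By compactness, finitely many translates give an immersion of $\overline{\mathbb R}$. It separates all pairs of distinct points near the diagonal. Finitely many further translates separate the remaining compact set of pairs. We obtain a smooth embedding
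$$\Phi=\big(m(\cdot+\xi_1),\dots,m(\cdot+\xi_d)\big):\overline{\mathbb R}\to\mathbb T^d.$$
A smooth function on a compact embedded arc extends smoothly to the torus. Hence $\phi=F\circ\Phi$ for some $F\in C^\infty(\mathbb T^d)$. Expanding $F$ in a Fourier series gives
$$\phi(D)=\sum_{\nu\in\mathbb Z^d}\hat F(\nu)Z_1^{\nu_1}\cdots Z_d^{\nu_d},\qquad Z_j=e^{-i\xi_jt}m(D)e^{i\xi_jt}.$$
Each $Z_j$ is unitary, and $[\beta,Z_j]=e^{-i\xi_jt}C_be^{i\xi_jt}$. Also $[\beta,Z_j^{-1}]=-Z_j^{-1}[\beta,Z_j]Z_j^{-1}$. So the commutator of $\beta$ with the $\nu$-th monomial is a sum of $|\nu|_1$ operators $AC_bA'$, with $A$ and $A'$ unitary. Since $\sum_\nu|\nu|_1|\hat F(\nu)|^\vartheta<\infty$, the claim follows from (2.1). ∎

**Lemma 9.** For each $\sigma>0$ and $k\ge1$, there is $g\in\mathcal R_k^{(\sigma)}$ with
$$\|b-g\|_*\lesssim a_k([\beta,h_0(2D/\sigma)];L^2).$$
Moreover, $\rho_k(b)\asymp a_{2k}([b(|x|),H];L^2)$.

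*Proof.* Replacing $b(x)$ by $b(x^{2/\sigma})$ dilates the variable $t$ and changes $\|\cdot\|_*$ by bounded factors. So we may assume $\sigma=2$.

Put $\varphi=b(|x|)$ and $T=[\varphi,H]$. The operator $T$ exchanges even and odd functions. Its kernel is symmetric, so its two blocks are transposes of each other. Since $R_0$ is $-H$ acting on even functions,
$$a_{2k}(T)=a_k([\beta,h_0(D)]).$$

Let $P_\pm$ be the Riesz projections and $\Lambda_\varphi=P_-\varphi P_+$. Then $T=-2i(P_-\varphi P_+-P_+\varphi P_-)$. For even symbols, reflection exchanges these two blocks. Hence $a_{2k}(T)=2a_k(\Lambda_\varphi)$ and $\|T\|=2\|\Lambda_\varphi\|$.

By the theorems of Adamyan–Arov–Krein and Kronecker [P, Chapters 1 and 4], there is a bounded rational function $q$ of degree less than $k$, with poles in the upper half-plane, such that $\|\Lambda_{\varphi-q}\|=a_k(\Lambda_\varphi)$. Put $g(x)=q(x)+q(-x)$. Then $g\in\mathcal R_k$ and $\Lambda_g=\Lambda_q$. By the Nehari–Fefferman theorem,
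$$\|b-g\|_*\lesssim\|[\varphi-g,H]\|=2a_k(\Lambda_\varphi)=a_{2k}(T).$$
The reverse bound $a_{2k}(T)\lesssim\rho_k$ is Lemma 4(ii) with $\lambda=0$. ∎

Apply Proposition 8 to $\phi=h_0(2\xi/\sigma)$ and to $\phi=(\alpha+i\xi)^{-1}$. Lemmas 9 and 5 then give
$$\langle\rho^{(\sigma)}+\tau\rangle\lesssim\langle C_b\rangle_{L^2}\qquad\text{for each }\sigma>0.\tag{5.1}$$
To pass to other spaces, we interpolate.

**Lemma 10.** Let $X_i=L^{r_i}(v_i\,dt)$ for $i=0,1$, with $1<r_i<\infty$. Suppose that, for some $0<\theta<1$,
$$\frac12=\frac{1-\theta}{r_0}+\frac\theta{r_1},\qquad v_0^{(1-\theta)/r_0}v_1^{\theta/r_1}\text{ is constant}.$$
If $T$ is bounded on $L^2$, $X_0$ and $X_1$, then
$$\langle T\rangle_{L^2}\lesssim_N\langle T\rangle_{X_0}^{1-\theta}\langle T\rangle_{X_1}^\theta.$$

*Proof.* Assume $T\neq0$ and fix $k\le n$. Let $\Pi$ be antisymmetrization of functions of $k$ variables. It commutes with $T^{\otimes k}$.

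If $c<a_k(T;L^2)$, there is a $k$-dimensional subspace on which $\|Tf\|\ge c\|f\|$. Since $\|\Pi(f_1\otimes\dots\otimes f_k)\|_2^2$ equals the Gram determinant divided by $k!$, it follows that
$$a_k(T;L^2)^k\le\|\Pi T^{\otimes k}\|_{L^2(\mathbb R^k)\to L^2(\mathbb R^k)}.\tag{5.2}$$

Now let $X=L^r(\mu)$ be one of the $X_i$, and put $A=\langle T\rangle_X$. On $L^r(\mu^k)$, the operator $\Pi$ is a contraction. By Fubini's theorem, a tensor product of operators has norm at most the product of their norms.

Let $2^L\le k<2^{L+1}$. For $0\le l\le L$, choose $T_l$ of rank less than $2^l$ with $\|T-T_l\|\le2A2^{-lN}$. In particular $T_0=0$. Put $F_l=T_{l+1}-T_l$ for $l<L$, and $F_L=T-T_L$. Then
$$T=\sum_{l=0}^LF_l,\qquad\|F_l\|\le4A2^{-lN},\qquad\operatorname{rank}F_l<2^{l+2}\quad(l<L).$$
Expand $\Pi T^{\otimes k}$ accordingly. The term $\Pi(F_{l_1}\otimes\dots\otimes F_{l_k})$ vanishes if some $l<L$ occurs more than $\operatorname{rank}F_l$ times. Every other term satisfies
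$$\sum_j(L-l_j)\le\sum_{l<L}(L-l)2^{l+2}\le8k,$$
and so has norm at most
$$(4A2^{-LN})^k\,2^{8(N+1)k}\prod_j2^{-(L-l_j)}.$$
Summing over $l_1,\dots,l_k$ gives $\|\Pi T^{\otimes k}\|\le(c_NAk^{-N})^k$ on $L^r(\mu^k)$.

Apply the Stein–Weiss interpolation theorem [SW], which has constant $1$, on $\mathbb R^k$. Combining it with (5.2) and taking $k$-th roots gives $k^Na_k(T;L^2)\le c_N\langle T\rangle_{X_0}^{1-\theta}\langle T\rangle_{X_1}^\theta$. ∎

**Proof of Theorem 1.** Proposition 7 and (5.1) show that
$$\langle C_b\rangle_{L^2}\asymp\langle\rho+\tau\rangle,\qquad\langle C_b\rangle_X\lesssim\langle C_b\rangle_{L^2}\quad\text{for every admissible }X.$$

Hytönen and Lappas [HL, §4] prove the following. Given $u\in A_2$ and $u_1\in A_r$, there are $r_0\in(1,\infty)$, $u_0\in A_{r_0}$ and $\theta\in(0,1)$ such that
$$\frac12=\frac{1-\theta}{r_0}+\frac\theta r,\qquad u^{1/2}=u_0^{(1-\theta)/r_0}u_1^{\theta/r}.$$
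Apply this to the even extensions of $u=y^{1/\kappa}$, which corresponds to $L^2$, and $u_1=\tilde w$. Transporting by $V$, we obtain an admissible space $X_0$ such that Lemma 10 applies to $X_0$ and $X$. Hence
$$\langle C_b\rangle_{L^2}\lesssim\langle C_b\rangle_{X_0}^{1-\theta}\langle C_b\rangle_X^\theta\lesssim\langle C_b\rangle_{L^2}^{1-\theta}\langle C_b\rangle_X^\theta.$$
All these quantities are finite because $n$ is finite. Therefore $\langle C_b\rangle_{L^2}\lesssim\langle C_b\rangle_X$. ∎

## 6. Proof of Theorem 2

**Lemma 11.** For $g\in\mathcal R_k$,
$$\int|\gamma_g|\,dt\lesssim k\|g\|_*,\qquad\int|\gamma_g|^{1/2}dt\lesssim k\|g\|_*^{1/2}.$$

*Proof.* Regard $g$ as an even rational function on $\mathbb R$. Its poles $z_1,\dots,z_d$, counted with multiplicity, are nonreal, and $d\le2k$. Consider the Takenaka–Malmquist functions
$$e_j(x)=\frac{(|\operatorname{Im}z_j|/\pi)^{1/2}}{x-z_j}\prod_i\frac{x-\bar z_i}{x-z_i},$$
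where the product runs over those $i<j$ with $z_i$ in the same half-plane as $z_j$. They form an orthonormal basis of $\{p/\prod_j(x-z_j):\deg p<d\}\subset L^2(\mathbb R)$. Therefore
$$\frac{g(x)-g(y)}{\pi(x-y)}=\sum_{i,j}c_{ij}e_i(x)e_j(y),$$
where the matrix $(c_{ij})$ has operator norm $\|[g,H]\|\lesssim\|g\|_*$. Letting $y\to x$ gives
$$|g'(x)|\lesssim\|g\|_*\sum_j\frac{|\operatorname{Im}z_j|}{|x-z_j|^2}.$$
Integrating this proves the first estimate. For the second, note that $\int|\gamma_g|^{1/2}dt=\mathcal L(g)$, and use subadditivity of the square root. After scaling, each pole contributes at most a constant times $\|g\|_*^{1/2}$, because
$$\sup_{c\in\mathbb R}\int_{\mathbb R}\frac{dx}{|x|^{1/2}|x-c-i|}<\infty.$$
This last bound is immediate on $|x|\le1$. On $|x|>1$ it follows from Hölder's inequality with exponents $3$ and $3/2$. ∎

We also use a standard perturbation principle. It follows from $a_{k+l-1}(A+B)\le a_k(A)+a_l(B)$, with $l=\lceil\delta k\rceil$ and $\delta$ small.

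**(P)** Suppose $\lim_nn^2a_n(T_j)=c_j$ for each $j$. If $c_j\to c$ and $\limsup_nn^2a_n(T-T_j)\to0$ as $j\to\infty$, then $\lim_nn^2a_n(T)=c$.

**Lemma 12.** If $\gamma\in L^1(\mathbb R)$, then
$$\liminf_n n^2a_n(J\gamma J;L^2)\ge\pi^{-2}\Big(\int|\gamma|^{1/2}\Big)^2.$$
If $\gamma$ has compact support, the limit exists and equality holds.

*Proof.* The operator $J\gamma J$ has the same singular values as the form $\int\gamma u\bar v$ on $W^{1,2}$.

Suppose $\gamma$ is supported in a bounded interval $I_0$. Cut $I_0$ into at most $2k$ intervals $I$ with $|I|\le|I_0|/k$ and $\int_I|\gamma|\le\|\gamma\|_1/k$. If $u$ and $v$ vanish at all the endpoints, then
$$\Big|\int_I\gamma u\bar v\Big|\le|I_0|\,\|\gamma\|_1k^{-2}\|u'\|_{L^2(I)}\|v'\|_{L^2(I)}.$$
These conditions define a subspace of codimension at most $2k+1$. Hence
$$a_{4k+3}(J\gamma J)\le|I_0|\,\|\gamma\|_1k^{-2}.\tag{6.1}$$

For a step function $\gamma=\sum c_I1_I$, compress the form to functions vanishing at the endpoints of the steps. This is a finite-rank change. The resulting nonzero singular values are $|c_I|(\alpha^2+\pi^2k^2|I|^{-2})^{-1}$, $k\ge1$. The number exceeding $\varepsilon$ is asymptotic to $\pi^{-1}\varepsilon^{-1/2}\int|\gamma|^{1/2}$, which gives the stated limit. By (6.1) and (P), the limit holds for every compactly supported $\gamma\in L^1$.

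For general $\gamma$, compress the form to $W_0^{1,2}(I_0)$. Compression does not increase singular values, and the result differs from the form of $\gamma1_{I_0}$ by finite rank. Now let $I_0$ increase to $\mathbb R$. ∎

**Proof of Theorem 2.** For a nonincreasing sequence $x$, put $x_n^\sharp=\max_{k\le n}(k/n)^Nx_k$. This sequence is nonincreasing and dominates $x$. For $0\le s<N$,
$$n^sx_n^\sharp=\max_{k\le n}(k/n)^{N-s}k^sx_k,$$
so $n^sx_n^\sharp$ and $n^sx_n$ have the same supremum and the same upper limit. Also,
$$\|x\|_{\ell^{p,q}}\asymp\|(2^{l/p}x_{2^l})_l\|_{\ell^q},\qquad x^\sharp_{2^l}\le2^N\sum_{j\le l}2^{(j-l)N}x_{2^j}.$$
Convolution with a decaying geometric sequence is bounded on $\ell^q$ for all $0<q\le\infty$. Hence $\|x^\sharp\|_{\ell^{p,q}}\asymp\|x\|_{\ell^{p,q}}$ when $N>1/p$. By Theorem 1 with $N$ large, we may therefore replace $a_n$ by $\rho_n+\tau_n$ in every assertion.

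By Lemma 9, choose $g_l\in\mathcal R_{2^l}$ with $\|b-g_l\|_*\lesssim\rho_{2^l}$. Put $\gamma_l=\gamma_{g_l}$, so that $\gamma_0=0$. Since $g_{l+1}-g_l\in\mathcal R_{2^{l+2}}$, Lemma 11 gives
$$\|\gamma_{l+1}-\gamma_l\|_1\lesssim2^l\rho_{2^l},\qquad\int|\gamma_{l+1}-\gamma_l|^{1/2}\lesssim2^l\rho_{2^l}^{1/2}.\tag{6.2}$$
Lemmas 5 and 6 give
$$\tau_{50\cdot2^l}\lesssim\rho_{2^l}+\varepsilon\qquad\text{whenever}\qquad\int\Psi(|\gamma_l|/\varepsilon)\le2^{l+1}.\tag{6.3}$$

*Parts (a) and (b).* Every $\varepsilon>4^{-l}(\int|\gamma_l|^{1/2})^2$ is allowed in (6.3). By (6.2),
$$\tau_{50\cdot2^l}^{1/2}\lesssim\sum_{j\le l}2^{j-l}\rho_{2^j}^{1/2}.\tag{6.4}$$
After multiplication by $2^{l/(2p)}$, the right side is the convolution of $(2^{j/p}\rho_{2^j})^{1/2}$ with a geometric sequence of ratio $2^{1/(2p)-1}$. This ratio is less than $1$ when $p>1/2$. Together with $\tau_1\lesssim\rho_1$, this gives $\|\tau\|_{\ell^{p,q}}\lesssim\|\rho\|_{\ell^{p,q}}$. The Besov statement follows from Lemma 9 and (1.2). This proves (b).

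Estimate (6.4) also gives $\lim\tau_n\lesssim\lim\rho_n$, and $\lim\rho_n$ is the BMO distance from $b$ to $\bigcup_k\mathcal R_k$. By the Stone–Weierstrass theorem, this union is uniformly dense in $C[0,\infty]$, which contains $C_c^\infty(\mathbb R_+)$.

Conversely, $C[0,\infty]\subset\mathrm{CMO}$. Indeed, $\chi_L=\min(1,\max(0,L^{-1}\log x))$ has BMO seminorm $O(1/L)$. For $f\in C[0,\infty]$, the function $f-f(0)-(f(\infty)-f(0))\chi_L$ vanishes at both ends, so it is a uniform limit of test functions. Thus $\lim\rho_n=\operatorname{dist}(b,\mathrm{CMO})$. Finally, $\lim a_n$ is the essential norm because $L^r$ has the approximation property. This proves (a).

*Parts (c) and (d).* If $a_n=O(n^{-2})$, then $\rho_n=O(n^{-2})$, so we may assume the latter. By (6.2), $\gamma_l$ converges in $L^1$ to some $\gamma$, and
$$\|\gamma-\gamma_l\|_1\lesssim2^{-l}\sup_{k\ge2^l}k^2\rho_k.$$
Since $g_l\to b$ locally in $L^1$ modulo constants, $\beta'=\gamma$. So $b$ is absolutely continuous and $\mathcal L(b)=\int|\gamma|^{1/2}dt$. Lemma 12 and (3.3) give
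$$\mathcal L(b)^2\lesssim\limsup_n n^2(\rho_n+\tau_n).$$
This proves the necessity and the lower bounds in (c). It also proves (d), since $\mathcal L(b)=0$ forces $b$ to be constant.

Now suppose $\mathcal L(b)<\infty$. Subadditivity of $\Psi$ gives
$$\int\Psi(|\gamma_l|/\varepsilon)\le\varepsilon^{-1/2}\mathcal L(b)+\varepsilon^{-1}\|\gamma-\gamma_l\|_1.$$
Every $\varepsilon>\max(4^{-l}\mathcal L(b)^2,\,2^{-l}\|\gamma-\gamma_l\|_1)$ is therefore allowed in (6.3). Hence
$$4^l\tau_{50\cdot2^l}\lesssim\mathcal L(b)^2+\sup_{k\ge2^l}k^2\rho_k.$$
This proves both upper bounds in (c). ∎

**Remark.** The condition $\mathcal L(b)<\infty$ in (c) cannot be dropped. Let
$$\beta(t)=\sum_{j\ge1}j^{-2}\cosh^{-2}(t-jL).$$
Each term is a rational function of $x^2$ of degree two, so $\rho_{2k+1}\lesssim k^{-2}$. For large $L$, the $j$-th term dominates the derivative on $jL+[1,2]$, so $|\beta'|\gtrsim j^{-2}$ there. Thus $\mathcal L(b)=\infty$. For this symbol, $[b(|x|),H]\in S^{1/2,\infty}$ but $[b,R_\lambda]\notin S^{1/2,\infty}$.

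## 7. Proof of Theorem 3

All operators here act on $L^2$. Let $\Sigma_0$ be the two-sided ideal of operators with $a_n=o(n^{-2})$. It is closed in the quasi-norm $\sup_nn^2a_n$. Write $\equiv$ for congruence modulo $\Sigma_0$.

*Step 1: $\gamma=\beta'\in C_c^\infty(\mathbb R)$.* Let $I_0$ be a bounded interval containing the support of $\gamma$. The embedding $W^{k,2}(I_0)\subset L^2(I_0)$ has approximation numbers $O(n^{-k})$. The same then holds for $1_{I_0}J^k$ and $J^k1_{I_0}$. Since $S_b=J\gamma J$, we have $a_n(S_b)=O(n^{-2})$, while $JS_b$ and $S_bJ$ have approximation numbers $O(n^{-3})$. Thus
$$JS_b\equiv S_bJ\equiv0.\tag{7.1}$$

Use the decomposition (4.1) with $h=h_0$ and $N=2$. We treat its three terms in turn.

The function $b(|x|)$ differs by a constant from an element of $C_c^\infty(\mathbb R)$. By (1.2) and Lemma 9, $\rho_n=o(n^{-2})$. Hence $[\beta,h_0(D)]\equiv0$.

Since $B(z)=1-\lambda z+\cdots$, (7.1) gives $[\beta,B(J)]\equiv-\lambda S_b$.

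The series (4.2) converges in the quasi-norm $\sup_nn^2a_n$, because its bounds are uniform in $n$. As $G_\nu=Y_\nu J$, (7.1) shows that every term with $k+l>0$ lies in $\Sigma_0$, and that $Y_\nu S_bY_\nu\equiv-S_b$. By Cauchy's theorem,
$$[\beta,\psi(D)]\equiv-\Big(\frac1{2\pi}\int_{\partial\Omega}\psi(\zeta)\,d\zeta\Big)S_b=0.$$

Therefore $C_b\equiv-\lambda S_bh_0(D)$. Since $h_0(D)$ is unitary, Lemma 12 and (P) give the asserted limit.

*Step 2: general $b$.* Choose $b_j$ as in Step 1 with $\int|\beta'-\beta_j'|^{1/2}\to0$. This is possible because $C_c^\infty$ is dense in $L^{1/2}(\mathbb R)$. Then $\mathcal L(b-b_j)\to0$ and $\mathcal L(b_j)\to\mathcal L(b)$. Moreover,
$$\rho_{2n}(b-b_j)\le\rho_n(b)+\rho_n(b_j)=o(n^{-2}).$$
The $\limsup$ version of Theorem 2(c) gives
$$\limsup_nn^2a_n(C_b-C_{b_j})\lesssim\mathcal L(b-b_j)^2\longrightarrow0.$$
Principle (P) now yields the limit for $b$.

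Finally, suppose $b(|x|)\in\dot B^2_{1/2,1/2}$. By (1.2) and Lemma 9, $\sum_n\rho_n^{1/2}<\infty$. Monotonicity gives $\rho_n=o(n^{-2})$, and (6.2) with Fatou's lemma gives $\mathcal L(b)<\infty$. ∎
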